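\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Heights of associated primes of local cohomology]{Koszul cohomology and heights of associated primes of local cohomology modules in characteristic zero}
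\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I=(f_1,\dots,f_n)$ be an ideal in a polynomial ring $R$ over a field. Yi Zhang proved that in prime characteristic every associated prime of $H^j_I(R)$ has height at most $\sum\deg f_i$, and left the case of characteristic zero open. We show that the bound fails in characteristic zero, already for four quadrics. Any valid bound is at least doubly exponential in the degrees, even for three generators and even for minimal primes.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=k[x_1,\dots,x_N]$ be a polynomial ring over a field $k$, with homogeneous maximal ideal $\fm$, and let $I=(f_1,\dots,f_n)$ be an ideal. The local cohomology modules $H^j_I(R)$ are the cohomology modules of the \v{C}ech complex
\[0\to R\to\bigoplus_iR_{f_i}\to\bigoplus_{i<i'}R_{f_if_{i'}}\to\cdots\to R_{f_1\cdots f_n}\to0.\]
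We write $E_R=H^N_\fm(R)$; this is the injective hull of $R/\fm$.

Each $H^j_I(R)$ has finitely many associated primes, by \cite{HS} in prime characteristic and by \cite{Lyu} in characteristic zero. Much recent work asks how far such statements extend. Finiteness holds for excellent locally unramified regular rings of finite dimension \cite{Mur} and fails for ramified regular local rings \cite{Ma}. Supports are closed for complete intersections of codimension two in characteristic $p$ \cite{GZ}, but not for all noetherian rings \cite{BM}.

For polynomial rings one can also ask where the associated primes lie. Yi Zhang \cite{YZ} proved that in characteristic $p>0$ every associated prime $\fp$ of $H^j_I(R)$ satisfies $\dim R/\fp\geq N-\sum\deg f_i$. The proof uses the Frobenius map, and the following question is left open there.

\begin{question}\label{ques: main}
Assume that $k$ has characteristic zero. Does every associated prime $\fp$ of $H^j_I(R)$ satisfy
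\[\hgt\fp\leq\deg f_1+\cdots+\deg f_n\,?\]
\end{question}

To our knowledge the question has remained open. The small subalgebra theorem of Ananyan and Hochster \cite{AH} gives some bound independent of $N$ (see Proposition \ref{upper bound}). The standard examples that separate characteristic zero from characteristic $p$ are consistent with a positive answer. If $I$ is generated by the $n$ maximal minors of a generic $(n-1)\times n$ matrix, or by the $n$ submaximal Pfaffians of a generic alternating matrix of odd size $n$, then $H^n_I(R)\cong E_R$ in characteristic zero \cite{LSW}. In both families $N$ is exactly $\sum\deg f_i$.

We answer Question \ref{ques: main} in the negative. Our main result measures the failure.

\begin{theorem}[=Theorem \ref{main}]\label{intro main}
Let $k$ be a field of characteristic zero. In each of the following cases there is an ideal $I\subseteq R=k[x_1,\dots,x_N]$, generated by $n$ forms, such that $H^n_I(R)\cong E_R$ and hence $\Supp(H^n_I(R))=\{\fm\}$.
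\begin{enumerate}
\item $n=5$, the forms are quadrics, and $N=11$.
\item $n\geq7$, the forms have any given degree $d\geq1$, and $N\geq7\,(n/7)^{(3/2)^{d-1}}$.
\item $n=3$, the forms have degree $2d$ for any given $d\geq4$, and $N\geq2^{(3/2)^{d-3}}$.
\end{enumerate}
\end{theorem}

In particular, no bound linear in $n$ holds for $n$ quadrics. We also show that the answer to Question \ref{ques: main} is negative for $n$ forms of degree $d$ whenever $n\geq4$ and $d\geq2$, and whenever $n=3$ and $d\geq4$ (Theorem \ref{all pairs}). As a by-product we find three quartics in a polynomial ring with $H^3_I(R)\neq0$ although the class of $1/(f_1f_2f_3)$ is zero (Corollary \ref{roberts}). Roberts \cite{Rob} discovered this phenomenon in a singular hypersurface.

As in the work of Gintz and Zhang \cite{GZ}, the local cohomology of a complete intersection can be read from the Koszul cohomology of the local cohomology of the ambient ring. For the graph of $(f_1,\dots,f_n)$, this presents $H^n_I(R)$ as a cokernel of differential operators on a larger polynomial ring. For the ideals in the next theorem, the larger ring has a $\GL_r$-action that mixes the new variables with the old ones, and this action determines the cokernel.

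\begin{theorem}[=Theorem \ref{complexes}]\label{intro complexes}
Let $k$ have characteristic zero and let $s>r\geq2$. Let $u$, $Z$, $V$ be matrices of indeterminates of sizes $1\times r$, $r\times s$ and $s\times(r-1)$, and set $S=k[u,Z,V]$. Let $I$ be generated by the $n=s+r(r-1)$ entries of $uZ$ and $ZV$. Then $H^n_I(S)\cong E_S$.
\end{theorem}

These quadrics are linear in the entries of $Z$, and there can be on the order of $n^{3/2}$ such entries. Substituting one system into another therefore raises the degree by only one, which leads to the doubly exponential growth. Substitutions of this kind were used by Huneke, Katz and Marley \cite{HKM} for the minors of a $2\times3$ matrix; see also \cite{LSW}.

The Koszul presentation is set up in \S\ref{sec: koszul}, and Theorem \ref{intro complexes} is proved in \S\ref{sec: complexes}. In \S\ref{sec: concentrated} we study substitutions and truncated \v{C}ech complexes. The proof of Theorem \ref{intro main} is in \S\ref{sec: heights}. From now on $k$ has characteristic zero.

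\section{A Koszul presentation of local cohomology}\label{sec: koszul}

Let $T$ be a noetherian ring, $J$ an ideal, and $\underline h=h_1,\dots,h_c$ a regular sequence in $T$. Write $H^i(\underline h;-)$ for Koszul cohomology. Following \cite[\S2]{GZ}, tensor the cohomological Koszul complex on $\underline h$ with a \v{C}ech complex on generators of $J$. The terms of the \v{C}ech complex are flat, so their Koszul cohomology is concentrated in degree $c$. The double complex therefore gives a spectral sequence
\begin{equation}\label{spectral}
E_2^{i,j}=H^i(\underline h;H^j_J(T))\ \Rightarrow\ H^{i+j-c}_J(T/(\underline h)).
\end{equation}

\begin{defn}\label{defn: nabla}
Let $S$ be a polynomial ring over $k$ and let $g_1,\dots,g_n\in S$. Introduce \emph{dual variables} $y_1,\dots,y_n$, and set
\[P=S[y_1,\dots,y_n],\qquad W=y_1g_1+\cdots+y_ng_n.\]
For each variable $\xi$ of $P$, define $\nabla_\xi\colon P\to P$ by
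\[\nabla_\xi(F)=\frac{\partial F}{\partial\xi}+\frac{\partial W}{\partial\xi}F.\]
Set $H=P/\sum_{i=1}^n\nabla_{y_i}(P)$, and write $[F]$ for the class of $F\in P$ in $H$.
\end{defn}

The operators $\nabla_\xi$ commute with each other, and they have the same commutators with the variables as the partial derivatives do. Hence $H$ is a module over the Weyl algebra $D$ of $S$, where $\partial/\partial x$ acts by $\nabla_x$ for each variable $x$ of $S$.

\begin{prop}\label{presentation}
There is an isomorphism of $S$-modules $H^n_{(g_1,\dots,g_n)}(S)\cong H$.
\end{prop}

\begin{proof}
Take $T=S[t_1,\dots,t_n]$, $J=(t_1,\dots,t_n)$ and $h_i=g_i-t_i$. Then $T/(\underline h)=S$ and $JS=(g_1,\dots,g_n)$. Since $H^j_J(T)=0$ for $j\neq n$, the spectral sequence (\ref{spectral}) has a single row. It gives
\[H^n_{(g_1,\dots,g_n)}(S)\cong H^n(\underline h;H^n_J(T))=H^n_J(T)/(\underline h)H^n_J(T).\]
The $S$-module $H^n_J(T)$ is free on the classes of $t_1^{-\alpha_1-1}\cdots t_n^{-\alpha_n-1}$ with $\alpha\in\ZZ_{\geq0}^n$. Identify it with $P$ by sending this class to $(-1)^{|\alpha|}y^\alpha/\alpha!$. Then $t_i$ acts as $-\partial/\partial y_i$, so $h_i$ acts as $\nabla_{y_i}$.
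\end{proof}

\begin{remark}
This description of local cohomology is classical in the theory of Dwork cohomology; see \cite{DMSS}.
\end{remark}

\section{Quadrics defining a variety of complexes}\label{sec: complexes}

Fix integers $s>r\geq2$. Let $u$, $Z$, $V$ be matrices of indeterminates of sizes $1\times r$, $r\times s$ and $s\times(r-1)$. Let $S=k[u,Z,V]$, with homogeneous maximal ideal $\fm$. This section proves the following theorem.

\begin{theorem}\label{complexes}
Let $I\subseteq S$ be generated by the $n=s+r(r-1)$ entries of $uZ$ and $ZV$. Then $H^n_I(S)\cong E_S$.
\end{theorem}

\begin{example}[When $r=2$]\label{r=2}
The ideal is generated by $s+2$ quadrics in $3s+2$ variables:
\[u_1Z_{1h}+u_2Z_{2h}\quad(1\leq h\leq s),\qquad\sum_{h=1}^sZ_{1h}V_h,\qquad\sum_{h=1}^sZ_{2h}V_h.\]
For $s=3$ the degrees add up to $10$, while $\hgt\fm=11$.
\end{example}

We use the notation of Definition \ref{defn: nabla}. Arrange the dual variables of the entries of $uZ$ in a column $y$ of length $s$. Arrange those of the entries of $ZV$ in an $(r-1)\times r$ matrix $Y$, with $Y_{il}$ dual to $(ZV)_{li}$. Form the $s\times r$ and $r\times r$ matrices
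\[A=\begin{pmatrix}V&y\end{pmatrix},\qquad B=\begin{pmatrix}Y\\u\end{pmatrix}.\]
The dual variables are thus the $A_{hr}$ and the $B_{il}$ with $i<r$. We have $P=k[A,B,Z]$ and
\[W=\tr(ZVY)+uZy=\tr(ABZ).\]
Set
\[\Delta=\det B,\qquad\eta=[\Delta^{s-r}]\in H.\]
We will show that $\eta$ is killed by $\fm$, generates $H$ over $D$, and is nonzero.

The group $\GL_r$ acts on $P$ by the substitutions $(A,B,Z)\mapsto(A\gamma^{-1},\gamma B,Z)$. These fix $AB$, and hence $W$. Its Lie algebra acts by the derivations
\[e_{ij}=\sum_{l=1}^rB_{jl}\frac{\partial}{\partial B_{il}}-\sum_{h=1}^sA_{hi}\frac{\partial}{\partial A_{hj}}\qquad(1\leq i,j\leq r).\]
Since $e_{ij}W=0$, the product rule gives
\begin{equation}\label{key}
e_{ij}F-(s-r)\delta_{ij}F=\sum_{l=1}^r\nabla_{B_{il}}(B_{jl}F)-\sum_{h=1}^s\nabla_{A_{hj}}(A_{hi}F)
\end{equation}
for all $F$ in $P$, and also for all $F$ in the localization $P_\Delta$. When $i<r$ and $j=r$, each operator on the right is attached to a dual variable. Hence
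\begin{equation}\label{raising}
[e_{ir}F]=0\qquad\text{for all }F\in P\text{ and }i<r.
\end{equation}

Grade $P$ by $\ZZ^r$, with standard basis $\varepsilon_1,\dots,\varepsilon_r$, by setting
\[\deg B_{il}=\varepsilon_i,\qquad\deg A_{hi}=-\varepsilon_i,\qquad\deg Z_{lh}=0.\]
Then $e_{ii}$ acts on $P_\lambda$ as the scalar $\lambda_i$. As $W$ has degree zero, each $\nabla_\xi$ is homogeneous, and $H$ is a graded $D$-module. Define the \emph{weight} of an element of degree $\lambda$ to be
\[\sum_{i<r}(\lambda_r-\lambda_i).\]
On $P$, this is the eigenvalue of $\omega=\sum_{i<r}(e_{rr}-e_{ii})$. The entries of $u$ have weight $r-1$ and those of $V$ have weight $1$. The element $\Delta^{s-r}$ has degree $\lambda^0=(s-r,\dots,s-r)$ and weight $0$.

\begin{lemma}\label{weights}
Let $F\in P$ be homogeneous.
\begin{enumerate}
\item If $F$ has positive weight, then $[F]=0$.
\item If $F$ has degree $\lambda^0$, then $[F]\in D\eta$.
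\end{enumerate}
\end{lemma}

\begin{proof}
In characteristic zero, $P$ is a direct sum of finite-dimensional irreducible $\GL_r$-modules. Each is a graded subspace, because the grading comes from the diagonal torus. Write $P=P^{\SL_r}\oplus P'$, where $P'$ is the sum of the irreducible submodules on which $\SL_r$ acts nontrivially.

{\it Claim.} Every homogeneous element of $P'$ of nonnegative weight has class zero in $H$.

Let $L\subseteq P'$ be irreducible. The simple Lie algebra $\mathfrak{sl}_r$ acts faithfully on $L$, so $\omega$ acts as a nonzero diagonalizable operator of trace zero. Its least eigenvalue is therefore negative. Let $L_{\min}$ be the corresponding eigenspace.

For $i<r$, the operator $e_{ir}$ raises weights by $r$ and $e_{ri}$ lowers them by $r$. The remaining $e_{ij}$ preserve weights. Thus the lowering operators kill $L_{\min}$, and the weight-preserving operators map it to itself. By the Poincar\'e--Birkhoff--Witt theorem, $L$ is spanned by the images of $L_{\min}$ under monomials in the $e_{ir}$ with $i<r$. Every other eigenspace of $\omega$ therefore lies in $\sum_{i<r}e_{ir}L$, and the claim follows from (\ref{raising}).

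Elements of $P^{\SL_r}$ have weight zero, so the claim proves (1).

In (2), the claim allows us to assume that $F$ is $\SL_r$-invariant. Since $F$ has degree $\lambda^0$, it satisfies
\[F(A\gamma^{-1},\gamma B,Z)=(\det\gamma)^{s-r}F(A,B,Z).\]
Taking $\gamma=B^{-1}$ gives $F=\Delta^{s-r}F(AB,1,Z)$. So $F$ is $\Delta^{s-r}$ times a polynomial in the entries of $AB$ and $Z$. On polynomials not involving $Z$, the operator $\nabla_{Z_{lh}}$ is multiplication by $(AB)_{hl}$. Hence $[F]\in D\eta$.
\end{proof}

\begin{lemma}\label{socle}
$\fm\eta=0$.
\end{lemma}

\begin{proof}
The entries of $u$ and $V$ kill $\eta$ by Lemma \ref{weights}(1). For the entries of $Z$, note that $\partial W/\partial A_{hi}=(BZ)_{ih}$ and $\Delta Z=\adj(B)BZ$. Since $s>r$, this gives the identity
\[Z_{lh}\Delta^{s-r}=\sum_{i=1}^r\nabla_{A_{hi}}\big(\Delta^{s-r-1}\adj(B)_{li}\big)\]
in $P$. The term with $i=r$ has class zero, because $A_{hr}$ is a dual variable.

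Let $i<r$. The polynomial $\Delta^{s-r-1}\adj(B)_{li}$ has degree $\lambda^0-\varepsilon_i$, and so has weight $1$. Its class is zero by Lemma \ref{weights}(1). As $A_{hi}=V_{hi}$ is a variable of $S$, the operator $\nabla_{A_{hi}}$ acts on $H$. Hence the $i$-th term also has class zero.
\end{proof}

\begin{lemma}\label{generates}
$H=D\eta$.
\end{lemma}

\begin{proof}
Suppose that the graded $D$-module $Q=H/D\eta$ is nonzero. Its weights are bounded above by Lemma \ref{weights}(1). Choose a nonzero homogeneous $q\in Q$ of largest weight, and represent it by $F\in P_\lambda$. By maximality, the entries of $u$ and $V$ kill $q$.

Apply (\ref{key}) with $j=i$. The left side is $(\lambda_i-(s-r))F$. Each term on the right has the form $\pm\nabla_\xi(\xi F)$, where $\xi$ is an entry of $A$ or $B$. If $\xi$ is a dual variable, this term is zero in $H$. Otherwise $\xi$ is an entry of $u$ or $V$, so $\xi q=0$ and the term is zero in $Q$.

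Thus $\lambda_i=s-r$ for every $i$, that is, $\lambda=\lambda^0$. Lemma \ref{weights}(2) now gives $q=0$, a contradiction.
\end{proof}

It remains to prove that $\eta\neq0$. We do this by averaging over $\GL_r$. The use of a Reynolds operator to prove nonvanishing of local cohomology goes back to Hochster's argument for a $2\times3$ matrix, recorded in \cite{HL}.

\begin{lemma}\label{nonzero}
There is a $k$-linear map $\Lambda\colon P_\Delta\to k$ such that $\Lambda(\Delta^{s-r})=1$ and $\Lambda\circ\nabla_\xi=0$ for every entry $\xi$ of $A$ or $B$. In particular, $\eta\neq0$.
\end{lemma}

\begin{proof}
Set $C=AB$. Since $A=CB^{-1}$ in $P_\Delta$, we have
\[P_\Delta=k[B,\Delta^{-1}]\otimes_kk[C,Z].\]
The derivations $e_{ij}$ kill the second factor. The first factor is the coordinate ring of $\GL_r$, with the action by translation. Let $\int\colon k[B,\Delta^{-1}]\to k$ be the equivariant projection onto the invariants. Then $\int1=1$ and $\int\circ\,e_{ij}=0$.

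Define $\mu\colon k[C,Z]\to k$ on monomials by
\[\mu\Big(\prod_{h,l}C_{hl}^{\alpha_{hl}}Z_{lh}^{\beta_{hl}}\Big)=\begin{cases}(-1)^{|\alpha|}\alpha!&\text{if }\alpha=\beta,\\0&\text{otherwise.}\end{cases}\]
Since $a(-1)^{a-1}(a-1)!+(-1)^aa!=0$ for $a\geq1$, the map $\mu$ kills the image of each operator $\partial/\partial C_{hl}+Z_{lh}$. Now set
\[\Lambda(F)=({\textstyle\int}\otimes\mu)(\Delta^{r-s}F).\]
Then $\Lambda(\Delta^{s-r})=1$. By the chain rule,
\[\nabla_{A_{hi}}=\sum_{l=1}^rB_{il}\Big(\frac{\partial}{\partial C_{hl}}+Z_{lh}\Big),\]
and so $\Lambda\circ\nabla_{A_{hi}}=0$.

Next, $e_{ij}\Delta=\delta_{ij}\Delta$. Hence for every $F\in P_\Delta$,
\[\Lambda\big(e_{ij}F-(s-r)\delta_{ij}F\big)=({\textstyle\int}\otimes\mu)\big(e_{ij}(\Delta^{r-s}F)\big)=0.\]
Applying $\Lambda$ to (\ref{key}) therefore gives
\[\sum_{l=1}^r\Lambda\big(\nabla_{B_{il}}(B_{jl}F)\big)=0\qquad\text{for all }i,j\text{ and all }F\in P_\Delta.\]
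Fix $l_0$, replace $F$ by $(B^{-1})_{l_0j}F$, and sum over $j$. The result is $\Lambda(\nabla_{B_{il_0}}F)=0$, as required.

Every dual variable is an entry of $A$ or $B$. So $\Lambda$ induces a linear form on $H$, and this form sends $\eta$ to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complexes}]
By Lemmas \ref{socle}, \ref{generates} and \ref{nonzero}, $H$ is a nonzero quotient of $D/D\fm$. In characteristic zero, $D/D\fm$ is a simple $D$-module isomorphic to $E_S$. Hence $H\cong E_S$, and Proposition \ref{presentation} finishes the proof.
\end{proof}

\section{Concentrated sequences and truncated \v{C}ech complexes}\label{sec: concentrated}

We first record that the heights in Question \ref{ques: main} are bounded independently of the number of variables. This is a direct consequence of \cite{AH}.

\begin{prop}\label{upper bound}
For all $n$ and $d$ there is an integer $b(n,d)$ with the following property. If $R$ is a polynomial ring over $k$ and $I$ is generated by $n$ polynomials $f_i$ of degree at most $d$, then every associated prime of $H^j_I(R)$ has height at most $b(n,d)$.
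\end{prop}

\begin{proof}
For a flat map $R_0\to R_1$ of noetherian rings and any $R_0$-module $M$, the associated primes of $M\otimes_{R_0}R_1$ are those of the modules $R_1/\fq R_1$, with $\fq$ associated to $M$. Each such prime $\fp$ lies over $\fq$ \cite[Theorem 23.2]{Mat}. If both rings are regular, the depth formula for flat local maps gives
\[\hgt\fp=\depth(R_1)_\fp=\depth(R_0)_\fq=\hgt\fq.\]
We may therefore assume that $k$ is algebraically closed.

By \cite{AH}, the homogeneous components of the $f_i$ lie in a subalgebra $R_0\subseteq R$ generated by a regular sequence of forms, whose length is bounded in terms of $n$ and $d$. The ring $R$ is flat over the polynomial ring $R_0$, and $H^j_I(R)=H^j_{(f_1,\dots,f_n)}(R_0)\otimes_{R_0}R$. Hence its associated primes have height at most $\dim R_0$.
\end{proof}

\begin{defn}
A sequence of forms $f_1,\dots,f_n$ in $R=k[x_1,\dots,x_N]$ is \emph{concentrated} if $H^n_{(f_1,\dots,f_n)}(R)\cong E_R$. Let $\nu(n,d)$ be the largest $N$ for which there is a concentrated sequence of $n$ forms of degree $d$.
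\end{defn}

The sequence $x_1^d,\dots,x_n^d$ shows that $\nu(n,d)\geq n$, and Proposition \ref{upper bound} shows that $\nu(n,d)\leq b(n,d)$.

\begin{lemma}\label{substitution}
Let $S=k[z_1,\dots,z_M,w_1,\dots,w_L]$ and let $h_1,\dots,h_M$ be a concentrated sequence in a polynomial ring $R'$. Set $R=R'[w_1,\dots,w_L]$, and define $\varphi\colon S\to R$ by $z_i\mapsto h_i$ and $w_j\mapsto w_j$. Then, for all $g_1,\dots,g_n\in S$,
\[H^n_{(g_1,\dots,g_n)}(S)\otimes_SR\cong H^n_{(\varphi(g_1),\dots,\varphi(g_n))}(R)\qquad\text{and}\qquad E_S\otimes_SR\cong E_R.\]
\end{lemma}

\begin{proof}
The last cohomology module of a \v{C}ech complex is a cokernel, so it commutes with every base change. This gives the first isomorphism. Applied to the variables of $S$, it gives
\[E_S\otimes_SR\cong H^M_{(h_1,\dots,h_M)}(R')\otimes_kE_{k[w]}\cong E_{R'}\otimes_kE_{k[w]}\cong E_R.\qedhere\]
\end{proof}

\begin{prop}\label{recursion}
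The following inequalities hold for all $d\geq1$.
\begin{enumerate}
\item $\nu(s+r(r-1),d+1)\geq\nu(rs,d)+s(r-1)+r$ whenever $s>r\geq2$.
\item $\nu(n,d+1)\geq\nu(2n-4,d)+n$ whenever $n\geq5$.
\item $\nu(3,2d)\geq\nu(6,d)$ and $\nu(3,d+1)\geq\nu(3,d)+3$.
\end{enumerate}
\end{prop}

\begin{proof}
In Theorem \ref{complexes}, replace the entries of $Z$ by a concentrated sequence of $rs$ forms of degree $d$ in $\nu(rs,d)$ new variables. Keep the $s(r-1)+r$ entries of $V$ and $u$. The entries of $uZ$ and $ZV$ become forms of degree $d+1$, and they form a concentrated sequence by Lemma \ref{substitution}. This proves (1). Part (2) is the case $r=2$, $s=n-2$.

The three maximal minors of a generic $2\times3$ matrix form a concentrated sequence (\cite{Wal}; see also \cite{HKM,LSW}). Substituting a concentrated sequence for all six entries gives the first inequality in (3). Substituting one for the three entries of the first row gives the second.
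\end{proof}

For $t\geq1$, the fractions with denominators $(f_{i_1}\cdots f_{i_j})^t$ form a finitely generated subcomplex of the \v{C}ech complex. For $t=p^e$ in characteristic $p$, these are the Frobenius truncations of \cite[\S3]{GZ}. The image in $H^n_I(R)$ of the top cohomology of this subcomplex is generated by the class
\[\tau_t=\Big[\frac1{(f_1\cdots f_n)^t}\Big].\]
In characteristic $p$ the Frobenius map sends $\tau_t$ to $\tau_{pt}$, so $\tau_1=0$ forces $H^n_I(R)=0$. To compare with characteristic zero we use a standard argument with the Euler operator ({\it cf.} \cite{MZ}).

\begin{prop}\label{truncation}
Let $f_1,\dots,f_n$ be a concentrated sequence of forms of degree $d$ in $N$ variables. Then $\tau_t=0$ whenever $tnd<N$.
\end{prop}

\begin{proof}
The partial derivatives $\partial_i$ act on the \v{C}ech complex by the quotient rule. The operator $\sum x_i\partial_i$ multiplies each homogeneous class by its degree. Since $\sum x_i\partial_i=\sum\partial_ix_i-N$, a nonzero homogeneous class killed by $\fm$ has degree $-N$.

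The module $H^n_I(R)$ is $\fm$-torsion. If $\tau_t\neq0$, then some monomial multiple of $\tau_t$ is nonzero and killed by $\fm$. Hence $-tnd=\deg\tau_t\leq-N$.
\end{proof}

\section{The heights of associated primes}\label{sec: heights}

We first locate the failure of the bound in Question \ref{ques: main}, and then estimate its size. Four generators need a separate construction, which is a second application of (\ref{spectral}).

\begin{prop}\label{four quadrics}
Let $X=(x_{ij})$ be a generic alternating $5\times5$ matrix, and let $q_i$ be the Pfaffian obtained by deleting row and column $i$. Let $S=k[X]/(x_{12})$, a polynomial ring in nine variables, and let $I=(q_1,\dots,q_4)S$. Then $E_S$ is a direct summand of $H^4_I(S)$.
\end{prop}

\begin{proof}
Set $T=k[X]$ and $J=(q_1,\dots,q_5)$. By \cite{LSW}, $H^5_J(T)\cong E_T$. The variety $V(J)$ is the cone over the Grassmannian of planes in $k^5$. It is smooth of codimension three away from the origin, so $H^4_J(T)$ is supported at most at the origin. For the one-element sequence $x_{12}$, (\ref{spectral}) gives an exact sequence
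\[0\to H^4_J(T)/x_{12}H^4_J(T)\to H^4_J(S)\to(0:_{E_T}x_{12})\to0.\]
Thus $H^4_J(S)$ is nonzero and supported only at the origin. Such a local cohomology module of a polynomial ring is a direct sum of copies of $E_S$ \cite{Lyu}.

Up to signs, $q_1,\dots,q_4$ are obtained from $x_{15},\dots,x_{45}$ by applying an alternating $4\times4$ matrix with entries $\pm x_{ij}$ ($i,j\leq4$) and determinant $q_5^2$. Hence $IS_{q_5}=(x_{15},\dots,x_{45})S_{q_5}$, and so $H^3_I(S)_{q_5}=0$. The exact sequence
\[H^3_I(S)_{q_5}\to H^4_J(S)\to H^4_I(S)\]
now embeds $E_S$ in $H^4_I(S)$. This embedding splits because $E_S$ is injective.
\end{proof}

\begin{theorem}\label{all pairs}
Assume that $n\geq4$ and $d\geq2$, or that $n=3$ and $d\geq4$. Then there is an ideal $I$, generated by $n$ forms of degree $d$ in a polynomial ring $R$ over $k$, such that $H^n_I(R)$ has an associated prime of height greater than $nd$.
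\end{theorem}

\begin{proof}
We first show by induction on $d$ that $\nu(n,d)\geq nd$ for all $n\geq5$, with strict inequality when $d\geq2$. The case $d=1$ is clear. Since $2n-4>n$, Proposition \ref{recursion}(2) and the induction hypothesis give
\[\nu(n,d+1)\geq(2n-4)d+n>n(d+1).\]
This settles $n\geq5$, and it also gives $\nu(6,2)\geq14$.

By Proposition \ref{recursion}(3), we get $\nu(3,4)\geq14$, and then $\nu(3,d)\geq3d+2$ for all $d\geq4$. This settles $n=3$.

For $n=4$, use Proposition \ref{four quadrics}. Its quadrics are bilinear in the five variables $x_{13},x_{14},x_{23},x_{24},x_{34}$ and the four variables $x_{i5}$. Replace the first five by a concentrated sequence of forms of degree $d-1$ in $\nu(5,d-1)$ new variables. We obtain four forms of degree $d$ in a polynomial ring $R$ of dimension at least $5(d-1)+4>4d$. By Lemma \ref{substitution}, their fourth local cohomology module has $E_R$ as a direct summand.
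\end{proof}

\begin{remark}
The bound $nd$ clearly holds when $d=1$ or $n=1$. It also holds when $n=2$. Indeed, write $I=(hf,hg)$ with $f,g$ coprime. Then $H^1_I(R)\cong H^1_{(h)}(R)$ and $H^2_I(R)\cong H^2_{(f,g)}(R)_h$, and the associated primes of these modules have height at most two. The only pairs $(n,d)$ that we do not decide are $(3,2)$ and $(3,3)$.
\end{remark}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item There is a concentrated sequence of five quadrics in eleven variables.
\item $\nu(n,d)\geq7\,(n/7)^{(3/2)^{d-1}}$ for all $n\geq7$ and $d\geq1$.
\item $\nu(3,2d)\geq2^{(3/2)^{d-3}}$ for all $d\geq4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem \ref{complexes} with $r=2$ and $s=3$.

We prove (2) by induction on $d$. For $d=1$ it says that $\nu(n,1)\geq n$. Given $n\geq7$, set
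\[\rho=\sqrt{n/3},\qquad r=\lceil\rho\rceil,\qquad s=n-r(r-1).\]
Since $\rho>3/2$, we have $r\geq2$ and $r^2<(\rho+1)^2<3\rho^2=n$. Hence $s>r$.

The function $\psi(x)=x(3\rho^2-x^2+x)$ is concave on $[\rho,\rho+1]$. Its values at the two endpoints are $2\rho^3+\rho^2$ and $2\rho^3+\rho^2-\rho$. Therefore
\[rs=\psi(r)\geq2\rho^3=\frac{2n^{3/2}}{\sqrt{27}}\geq7\,(n/7)^{3/2}\geq7.\]
Proposition \ref{recursion}(1) and the induction hypothesis give
\[\nu(n,d+1)\geq\nu(rs,d)\geq7\,(rs/7)^{(3/2)^{d-1}}\geq7\,(n/7)^{(3/2)^{d}}.\]

For (3), apply Proposition \ref{recursion}(3) once and Proposition \ref{recursion}(2) three times:
\[\nu(3,2d)\geq\nu(6,d)\geq\nu(8,d-1)\geq\nu(12,d-2)\geq\nu(20,d-3).\]
By (2), the last number is at least $(20/7)^{(3/2)^{d-4}}$. Since $20/7>2^{3/2}$, this proves (3).
\end{proof}

We have no matching upper bound.

\begin{question}
For fixed $n\geq3$, can $b(n,d)$ be chosen to grow only doubly exponentially in $d$? Can $b(n,2)$ be chosen of order $n^{3/2}$?
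\end{question}

Finally, no fixed truncation of the \v{C}ech complex detects vanishing in characteristic zero, even for three forms in a polynomial ring.

\begin{corollary}\label{roberts}
For every $t\geq1$ there are three forms $f_1,f_2,f_3$ in a polynomial ring $R$ over $k$, and an integer $a\geq0$, such that
\[(f_1f_2f_3)^a\in(f_1^{a+t},f_2^{a+t},f_3^{a+t})\qquad\text{and}\qquad H^3_{(f_1,f_2,f_3)}(R)\neq0.\]
Their degree can be taken to be $O(\log\log t)$ as $t\to\infty$. For $t=1$ one can take three quartics in fourteen variables.
\end{corollary}

\begin{proof}
The containment holds for some $a$ exactly when $\tau_t=0$. Take the least $d\geq4$ with $6dt<2^{(3/2)^{d-3}}$, and apply Theorem \ref{main}(3) and Proposition \ref{truncation}.

For $t=1$, arrange the six quadrics of Example \ref{r=2} with $s=4$ in a $2\times3$ matrix. By Lemma \ref{substitution}, its maximal minors form a concentrated sequence of quartics in $14$ variables. Proposition \ref{truncation} applies because $12<14$.
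\end{proof}

\end{document}
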